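\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Odd cycles and chromatic thresholds in sparse graphs]{Odd cycles and chromatic thresholds in graphs without short even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the effect of forbidding one odd cycle $C_k$ in a graph with no even cycle of length at most $2\ell$. For every odd $k>2\ell$, it is shown that such a graph of large order satisfies the bipartite Moore bound, with equality only for generalized polygons. This settles the case $k=2\ell+1$, which was left as a question by Keevash, Sudakov, and Verstra\"ete. The proof also gives a stability theorem that is sharp up to a constant factor.

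When the minimum degree is $\Omega(n^{1/\ell})$, the same authors proved that the chromatic number is bounded if $k\ge 4\ell+1$. We prove this for $k\ge 2\ell+3$ and show that no shorter cycle suffices: whenever minimum degree of this order is attainable, the chromatic number can be as large as $\Theta(\log n)$, and no larger, for $k=2\ell+1$, and can be a power of $n$ for $k<2\ell$. The corresponding trichotomy is established when the forbidden bipartite graph is a single even cycle, a theta graph, or a complete bipartite graph.
\end{abstract}
\maketitle

\section{Introduction}

For a family $\cF$ of graphs, the \textit{Tur\'an number} $\ex(n,\cF)$ is the largest number of edges in an $n$-vertex graph with no subgraph in $\cF$. For $\ell\ge2$, write
\[
\cE_\ell:=\{C_4,C_6,\dots,C_{2\ell}\}.
\]
An $\cE_\ell$-free graph has $O(n^{1+1/\ell})$ edges. For $\ell\in\{2,3,5\}$ this order is attained by the \textit{generalized $(\ell+1)$-gons of order $q$}. We identify these with their incidence graphs, the $(q+1)$-regular bipartite graphs of girth $2\ell+2$ and diameter $\ell+1$. For these $\ell$ they exist for every prime power $q$ (see \cite{benson}), and they have
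\[
\psi(q):=2(1+q+\dots+q^\ell)
\]
vertices. Two classical facts about dense graphs are that forbidding an odd cycle makes the extremal graph bipartite, and that forbidding an odd cycle other than the triangle bounds the chromatic number under any linear minimum degree. We study which odd cycles have these two effects at the density of the generalized polygons.

\subsection{Exact Tur\'an numbers}\label{sec:introturan}

For $n\ge2$, let $q=q(n)\ge0$ be the real number with $\psi(q)=n$. The Moore bound for irregular graphs \cite{ahl} says that a bipartite $\cE_\ell$-free graph on $n$ vertices has at most $(q+1)n/2$ edges, for $n$ large. Erd\H{o}s and Simonovits \cite{compactness} proved that, for $\ell=2$, the bound remains asymptotically true if bipartiteness is weakened to the absence of $C_5$. An exact result was obtained thirty years later.

\begin{theorem}[Keevash--Sudakov--Verstra\"ete {\cite[Thm.~1.2]{ksv}}]\label{thm:ksvexact}
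Let $\ell\in\{2,3,5\}$ and let $k\ge2\ell+3$ be odd, or let $(\ell,k)=(2,5)$. For sufficiently large $n$, an $\cE_\ell\cup\{C_k\}$-free graph on $n$ vertices has at most $(q+1)n/2$ edges, with equality only for a generalized $(\ell+1)$-gon of order $q$.
\end{theorem}

They observed that the statement is false for odd $k$ with $5\le k<2\ell$, and asked whether it extends to the remaining case $k=2\ell+1$ \cite[Sec.~1.3]{ksv}. Our first result answers this question affirmatively. Define the \textit{deficiency} of an $n$-vertex graph by
\[
\tau(G):=\frac{(q+1)n}{2}-e(G).
\]

\begin{theorem}\label{thm:exact}
Let $\ell\ge2$ and let $k>2\ell$ be odd. There is $C=C(\ell,k)$ such that the following holds for all sufficiently large $n$. If $G$ is an $\cE_\ell\cup\{C_k\}$-free graph on $n$ vertices, then
\[
\tau(G)\ge0,
\]
with equality if and only if $G$ is a generalized $(\ell+1)$-gon of order $q$. Moreover, $G$ can be made bipartite by deleting at most $C\tau(G)/q$ vertices.
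\end{theorem}

In particular, for every sufficiently large prime power $q$,
\begin{align*}
\ex\bigl(2(1+q+q^2+q^3),\{C_4,C_6,C_7\}\bigr)&=(q+1)(1+q+q^2+q^3),\\
\ex\bigl(2(1+q+\dots+q^5),\{C_4,C_6,C_8,C_{10},C_{11}\}\bigr)&=(q+1)(1+q+\dots+q^5).
\end{align*}
The stability statement is best possible up to the value of $C$. Adding $s\le n$ disjoint triangles to an $n$-vertex generalized polygon gives a graph of deficiency $O(sq)$ from which $s$ vertices must be deleted. It also strengthens the stability theorem \cite[Thm.~1.1]{ksv}, which makes a graph of deficiency $o(qn)$ bipartite by deleting $o(qn)$ edges. A related result for regular graphs of even girth with very small excess over the Moore bound is due to Biggs and Ito \cite{biggsito}.

\subsection{Chromatic thresholds}\label{sec:introchrom}

Erd\H{o}s and Simonovits \cite{valence} asked how large the minimum degree of an $H$-free graph must be before its chromatic number is bounded. A construction of Hajnal, reported in \cite{valence}, gives triangle-free graphs with minimum degree $(1/3-o(1))n$ and unbounded chromatic number. Thomassen \cite{thomassen} showed that for longer odd cycles every linear minimum degree suffices. The following sparse counterpart is known.

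\begin{theorem}[Keevash--Sudakov--Verstra\"ete {\cite[Thm.~1.3]{ksv}}]\label{thm:ksvchrom}
Let $\ell\ge2$, $c>0$, and let $k\ge4\ell+1$ be odd. If $G$ is an $\cE_\ell\cup\{C_k\}$-free graph on $n$ vertices with minimum degree at least $cn^{1/\ell}$, then
\[
\chi(G)<(4k)^{\ell+1}/c^\ell.
\]
\end{theorem}

Later work treats other forbidden bipartite graphs and concludes that $G$ is bipartite, under stronger hypotheses. Allen, Keevash, Sudakov, and Verstra\"ete \cite{aksv} need $c$ to exceed an explicit constant, while Jiang, Longbrake, and Ma \cite{jlm} need $k$ to be large in terms of $c$. We determine exactly which fixed odd $k$ force bounded chromatic number for every $c>0$.

Let $\theta_{\ell,t}$ be the union of $t$ internally disjoint paths of length $\ell$ with the same two ends. Thus $\theta_{\ell,2}=C_{2\ell}$.

\begin{definition}[Type]\label{def:type}
For $\ell,t\ge2$, the families $\{\theta_{\ell,t}\}$ and $\cE_\ell$ have \textit{type} $(r,\alpha)=(\ell,1/\ell)$. For $2\le s\le t$, the family $\{K_{s,t}\}$ has \textit{type} $(r,\alpha)=(2,1-1/s)$.
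\end{definition}

A family of type $(r,\alpha)$ always means one of these three. Each satisfies
\begin{equation}\label{eq:turan}
\ex(n,\cF)=O(n^{1+\alpha}),
\end{equation}
by the theorems of Faudree and Simonovits \cite{fs} and K\H{o}v\'ari, S\'os, and Tur\'an \cite{kst}.

\subsubsection{Upper bounds}

Our second result replaces $4\ell+1$ by $2\ell+3$, and it needs only one even cycle to be forbidden.

\begin{theorem}\label{thm:upper}
Let $\cF$ have type $(r,\alpha)$, let $c>0$, and let $k\ge2r+1$ be odd. There is $C=C(\cF,c,k)$ such that every $\cF\cup\{C_k\}$-free graph $G$ on $n$ vertices with minimum degree at least $cn^\alpha$ satisfies
\[
\chi(G)\le
\begin{cases}
C&\text{if }k\ge2r+3,\\
C\log n&\text{if }k=2r+1.
\end{cases}
\]
\end{theorem}

The proof uses $\cF$ only to control degrees and the number of closed walks of length $2r$. The general statement is Theorem~\ref{thm:spread}, whose case $r=1$ includes Thomassen's theorem.

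\subsubsection{Constructions}

Both bounds in Theorem~\ref{thm:upper} have the correct range of $k$, and the logarithm is necessary.

\begin{theorem}\label{thm:lower}
Let $\cF$ have type $(r,\alpha)$, and suppose $\ex(n,\cF)=\Omega(n^{1+\alpha})$. There is $c>0$ such that each of the following is satisfied, for infinitely many $n$, by an $\cF$-free graph $G$ on $n$ vertices with minimum degree at least $cn^\alpha$.
\begin{enumerate}
\item[(i)] $G$ has no odd cycle of length at most $2r+1$, and $\chi(G)\ge c\log n$.
\item[(ii)] $G$ has no odd cycle of length at most $2r-1$, and $\chi(G)\ge n^c$.
\end{enumerate}
\end{theorem}

Some hypothesis on $\ex(n,\cF)$ is needed for graphs with this minimum degree to exist at all. Ours is known to hold for $\cE_\ell$ and all $\theta_{\ell,t}$ when $\ell\in\{2,3,5\}$, for $\theta_{\ell,t}$ with any $\ell$ and sufficiently large $t$ \cite{conlon}, and for $K_{s,t}$ with $t>(s-1)!$ \cite{ars}.

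For example, consider $C_4$-free graphs with minimum degree $c\sqrt n$, where $c$ is small. Their chromatic number can be polynomial when $C_3$ is forbidden, can be logarithmic but no larger when $C_5$ is forbidden, and is bounded when any longer odd cycle is forbidden. In general, $C_{2\ell+1}$ plays the role that the triangle plays in dense graphs. It is long enough to make the extremal graph bipartite, but too short to bound the chromatic number.

\subsection{Some remaining questions}

Our constant in the first case of Theorem~\ref{thm:upper} is exponential in a power of $1/c$, so Theorem~\ref{thm:ksvchrom} has the better dependence on $c$ in its range. Is the dependence polynomial for all odd $k\ge2r+3$? It would also be interesting to find the least $c$ above which $\{C_4,C_5\}$-free graphs with minimum degree $c\sqrt n$ have bounded chromatic number. Theorem~\ref{thm:lower} shows that this constant is positive.

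\subsection{Notation and conventions}

Graphs are finite and simple. We write $d(v)$ for the degree of $v$, and $\delta$ and $\Delta$ for the minimum and maximum degree. The length of a walk is its number of edges. A walk is \textit{non-backtracking} if no step reverses the preceding one. Implicit constants may depend on the forbidden graphs and on $c$, and logarithms are natural. The standard basis vector at a vertex $v$ is $\mathbf 1_v$, and $\|\cdot\|$ is the Euclidean norm. We use twice that a maximum cut of $G$ is a spanning bipartite subgraph in which every vertex keeps at least half of its degree.

\section{Closed walks and spreading}\label{sec:walks}

Here we show that a large minimum degree forces an $\cF$-free bipartite graph to have few closed walks at every vertex. This will be needed in Sections~\ref{sec:coloring} and~\ref{sec:constructions}.

\begin{definition}[Spreading]
Let $r\ge1$ be an integer and let $K\ge1$. An $n$-vertex graph is \textit{$(r,K)$-spreading} if, for some $d\ge1$, all its degrees lie in $[d,Kd]$ and at most $Kd^{2r}/n$ closed walks of length $2r$ start at any one vertex.
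\end{definition}

\begin{lemma}[Log-convexity]\label{lem:convex}
Let $N$ be a nonzero real symmetric matrix, and set $M_j:=\max_xN^{2j}(x,x)$. Then
\[
|N^{a+b}(x,y)|\le\sqrt{M_aM_b}
\]
for all $a,b\ge0$ and all $x,y$. Moreover, for $1\le a\le j-1$,
\[
M_aM_{j-a}\le M_1M_{j-1}\quad\text{and}\quad M_{j-1}\le M_j^{1-1/j}.
\]
\end{lemma}

\begin{proof}
The first inequality is Cauchy--Schwarz applied to $\langle N^a\mathbf 1_x,N^b\mathbf 1_y\rangle$. Taking $x=y$ and $(a,b)=(j-1,j+1)$ gives $M_j^2\le M_{j-1}M_{j+1}$. The $M_j$ are positive, so the ratios $M_j/M_{j-1}$ are nondecreasing. Together with $M_0=1$, this gives the last two inequalities.
\end{proof}

The next proof bounds all closed walks by the degenerate ones. This method is due to Janzer \cite{janzer}; see Kim, Lee, Liu, and Tran \cite{kllt} for the use of log-convexity, and Janzer and Sudakov \cite{js} for weighting walks by degrees. We need a bound at every vertex, and so work with the largest diagonal entry in place of the trace.

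\begin{proposition}[Spreading]\label{prop:spread}
Let $\cF$ have type $(r,\alpha)$ and let $c>0$. There is $K=K(\cF,c)$ such that every $\cF$-free bipartite graph $B$ on $n$ vertices with $\delta\ge cn^\alpha$ is $(r,K)$-spreading and has $\Delta\le Kn^\alpha$.
\end{proposition}

\begin{proof}
We take $d=\delta$ and may assume that $n$ is large. Since $\theta_{\ell,2}\in\cE_\ell$, there are two cases.

\textbf{Case $\cF=\{\theta_{\ell,t}\}$.} Give a walk $x_0\dots x_j$ the weight $\prod_{i<j}d(x_i)^{-1}$, and let $p_j(x,y)$ be the total weight of the walks of length $j$ from $x$ to $y$. Then $p_j(x,x)=N^j(x,x)$, where $N$ is the symmetric matrix with entry $(d(x)d(y))^{-1/2}$ on each edge $xy$ and zero elsewhere. Thus Lemma~\ref{lem:convex} applies to $M_j=\max_xp_{2j}(x,x)$, and $M_1\le1/\delta$.

Choose $v$ with $p_{2\ell}(v,v)=M_\ell$. Call a closed walk $x_0\dots x_{2\ell}$ at $v$ \textit{degenerate} if $x_i=x_j$ for some $0\le i<j<2\ell$. As $B$ is bipartite, $j-i=2a$ with $1\le a\le\ell-1$. Such a walk is obtained by inserting a closed walk of length $2a$ into a closed walk at $v$ of length $2\ell-2a$. For fixed $i,j$ the total weight is therefore at most $M_aM_{\ell-a}\le M_1M_{\ell-1}$, and all the degenerate walks together have weight at most $2\ell^2M_1M_{\ell-1}$.

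Now sample a closed walk of length $2\ell$ at $v$ with probability proportional to its weight, and condition on $x_\ell=z$. Reversing a walk from $v$ to $z$ multiplies its weight by the constant $d(v)/d(z)$. Hence the first half and the reversed second half are independent and identically distributed walks from $v$ to $z$. Among $t$ independent samples of such a walk, some two form a degenerate closed walk, since otherwise their union is a copy of $\theta_{\ell,t}$. So the conditional probability of being degenerate is at least $1/\binom t2$. It follows that
\[
M_\ell\le\ell^2t^2M_1M_{\ell-1}\le\frac{\ell^2t^2}{\delta}M_\ell^{1-1/\ell},
\]
and so $M_\ell\le(\ell^2t^2/\delta)^\ell=O(1/n)$. For every vertex $x$, Cauchy--Schwarz gives
\[
M_\ell\ge p_{2\ell}(x,x)=d(x)\sum_z\frac{p_\ell(x,z)^2}{d(z)}\ge\frac{d(x)}{2e(B)}.
\]
By \eqref{eq:turan}, $\Delta=O(n^\alpha)$. Finally, the number of closed walks of length $2\ell$ at any vertex is at most $\Delta^{2\ell}M_\ell=O(\delta^{2\ell}/n)$.

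\textbf{Case $\cF=\{K_{s,t}\}$.} Fix a vertex $x$. Any $s-1$ other vertices have at most $t-1$ common neighbors adjacent to $x$, so
\[
d(x)\binom{\delta-1}{s-1}\le(t-1)\binom n{s-1}.
\]
Hence $\Delta=O((n/\delta)^{s-1})=O(n^\alpha)$. For each vertex $y$, including $y=x$, let $c_y$ be the number of common neighbors of $x$ and $y$. Then $\sum_y\binom{c_y}s\le(t-1)\binom\Delta s$, so $\sum_yc_y^s=O(n+\Delta^s)=O(\delta^s)$. By H\"older's inequality, the number of closed walks of length four at $x$ is
\[
\sum_yc_y^2=O\bigl(n^{1-2/s}\delta^2\bigr)=O(\delta^4/n).\qedhere
\]
\end{proof}

\section{Exact Tur\'an numbers}\label{sec:exact}

We first prove Theorem~\ref{thm:exact} for graphs of large minimum degree. Until the final proof of this section, $k>2\ell$ is odd, $n$ is sufficiently large, $q=q(n)$, and $G$ is an $\cE_\ell\cup\{C_k\}$-free graph on $n$ vertices with
\[
\delta\ge q/4.
\]
Note that $n=(2+o(1))q^\ell$.

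The Moore bound counts the vertices of a tree grown from an edge, and it can fail for $G$ only because short odd cycles make this tree overlap itself. We show that all short odd cycles meet a set whose size is controlled by the number of vertices of low degree. Each vertex of this set allows $O(1)$ additional edges in the bound, whereas each vertex of low degree loses $\Omega(q)$ edges by convexity.

\begin{lemma}[Cycle counts]\label{lem:cycles}
We have $\Delta=O(q)$. For $1\le j\le\ell$, every edge of $G$ lies in $O(q^{j-1})$ cycles of length $2j+1$.
\end{lemma}

\begin{proof}
Every bipartite subgraph of $G$ has girth greater than $2\ell$. Counting the paths of length $\ell$ from $v$ in a maximum cut gives $n\ge\frac12d(v)(q/8-1)^{\ell-1}$, so $\Delta=O(q)$.

Two given vertices are joined by at most $2^i$ paths of length $i\le\ell$. Indeed, a uniformly random cut contains each such path with probability $2^{-i}$, and no cut contains two of them. Consequently two vertices are joined by $O(q^{\max(0,2j-\ell)})$ paths of length $2j$. This proves the lemma for $j<\ell$.

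Let $j=\ell$. We may assume $k\ge2\ell+3$, as otherwise there are no cycles to count. Fix an edge $uv$, and let $Y$ be the set of midpoints of paths of length $2\ell$ from $u$ to $v$. Each $y\in Y$ is the midpoint of at most $4^\ell$ such paths, so it suffices to prove $|Y|=O(q^{\ell-1})$. Fix one such path $P_y$ for each $y\in Y$, and color the vertices other than $u,v$ independently and uniformly with four colors. Call an edge $yw$ with $y\in Y$ and $w\notin P_y$ \textit{good} if the vertices of $P_y$ strictly between $u$ and $y$ have color $1$, those strictly between $y$ and $v$ have color $2$, the vertex $y$ has color $3$, and $w$ has color $4$. Some coloring has at least
\[
4^{-2\ell}|Y|(q/4-2\ell)
\]
good edges. If there were more than $kn$, the good edges would contain a subgraph of minimum degree greater than $k$. They would then contain a path of even length $k-2\ell-1$ between two distinct vertices $y,y'$ of color $3$. Adding the first half of $P_y$, the second half of $P_{y'}$, and $uv$ would give a copy of $C_k$. Hence $|Y|=O(n/q)=O(q^{\ell-1})$.
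\end{proof}

For an edge $e$, define a tree $T_e$ as follows. For $0\le i\le\ell$, its nodes of \textit{depth} $i$ are the non-backtracking walks of length $i+1$ whose first edge is $e$, traversed in either direction. The two nodes of depth zero are joined by the \textit{central edge}. Every other node is joined to the walk obtained by removing its last step. Let $\pi$ send each node to its last vertex. Then $\pi$ maps paths in $T_e$ to non-backtracking walks in $G$, and a path starting at a given node is determined by its image. Set
\[
x(e):=|T_e|-|\pi(T_e)|.
\]

\begin{lemma}[Overlap]\label{lem:overlap}
Every edge satisfies $x(e)=O(q^{\ell-1})$. If a set $W$ of vertices meets every cycle of length at most $2\ell+1$, then
\[
\sum_ex(e)=O(|W|n).
\]
\end{lemma}

\begin{proof}
Call a path in $T_e$ a \textit{loop} if its image is a cycle traversed once. Paths in $T_e$ have length at most $2\ell+1$, so every loop has length $2j+1$ for some $1\le j\le\ell$. The path between any two distinct nodes with the same image contains a loop, namely a shortest nontrivial subpath whose ends have the same image.

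For each loop, delete an end of largest depth together with all its descendants. What remains is a subtree without loops, on which $\pi$ is injective. Thus $x(e)$ is at most the number of deleted nodes. Loops of length $2j+1$ are of two kinds.
\begin{itemize}
\item A loop containing the central edge has an end of depth at least $j$, and causes $O(q^{\ell-j})$ deletions.
\item Any other loop has a unique node of least depth, say $i$. It has an end of depth at least $i+j+1$, and causes $O(q^{\ell-i-j-1})$ deletions.
\end{itemize}
Only $O(1)$ loops pass through a given node and map onto a given cycle.

Fix $e$. By Lemma~\ref{lem:cycles}, there are $O(q^{j-1})$ loops of the first kind. For the second kind there are $O(q^i)$ choices for the node of least depth, and $O(q^j)$ cycles of length $2j+1$ through its image. For each $i$ and $j$ the number of deletions is therefore $O(q^{\ell-1})$, proving the first assertion.

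Now fix a cycle of length $2j+1$, and count the pairs consisting of an edge $e$ and a loop in $T_e$ that maps onto this cycle. There are $O(1)$ pairs of the first kind. There are $O(q^{i+1})$ of the second kind with a given $i$, because the node of least depth is a walk of length $i+1$ ending on the cycle, and it determines $e$. So the cycle contributes $O(q^{\ell-j})$ to $\sum_ex(e)$. By Lemma~\ref{lem:cycles} there are $O(|W|q^j)$ such cycles, and the second assertion follows.
\end{proof}

We combine this with the walk count of Alon, Hoory, and Linial \cite{ahl}, keeping track of the variance of the degrees. Write
\[
\tau:=\tau(G),\qquad d:=\frac{2e(G)}n=q+1-\frac{2\tau}n,\qquad\sigma:=\sum_v(d(v)-d)^2.
\]

\begin{lemma}[Moore bound with variance]\label{lem:moore}
If $W$ meets every cycle of length at most $2\ell+1$, then
\[
\frac{\sigma}{8\Delta}\le2\tau+O(|W|).
\]
\end{lemma}

\begin{proof}
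Let $h(y):=y\log(y-1)$, and define $\Lambda$ by $\log\Lambda=\frac1{nd}\sum_vh(d(v))$. Start a random walk on a uniformly chosen directed edge, and at each step continue uniformly without backtracking. Every subsequent directed edge is again uniform. The first $i+1$ steps therefore have entropy $\log(2e(G))+i\log\Lambda$, so there are at least $2e(G)\Lambda^i$ non-backtracking walks of length $i+1$. Summing over $0\le i\le\ell$,
\[
e(G)\psi(\Lambda)\le\sum_e|T_e|\le e(G)n+\sum_ex(e).
\]
Since $e(G)\ge qn/8$, Lemma~\ref{lem:overlap} gives $\psi(\Lambda)\le\psi(q)+O(|W|/q)$. As $\psi'(y)\ge q^{\ell-1}$ for $y\ge q$, we obtain
\begin{equation}\label{eq:lambda}
\Lambda\le q+O(|W|/n).
\end{equation}

For $4\le y\le\Delta$ we have $h''(y)=(y-2)/(y-1)^2\ge1/(2\Delta)$. Taylor's theorem at $d$ gives $\sum_vh(d(v))\ge nh(d)+\sigma/(4\Delta)$, whence
\[
\Lambda\ge(d-1)\Bigl(1+\frac{\sigma}{4\Delta nd}\Bigr)\ge q-\frac{2\tau}n+\frac{\sigma}{8\Delta n}.
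\]
Comparing with \eqref{eq:lambda} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:mindeg}
The conclusions of Theorem~\ref{thm:exact} hold when $\delta\ge q/4$.
\end{proposition}

\begin{proof}
Set $\eps:=1/(100\ell^2)$. If $\tau>\eps qn/4$, then $\tau>0$ and we can afford to delete every vertex. So assume $\tau\le\eps qn/4$, which gives $d\ge(1-\eps/2)q$.

Let $w_v$ be the number of non-backtracking walks of length $\ell$ from $v$, and let $S_v$ be the set of their last vertices. If $e=uv$ is an edge, then all but $O(q^{\ell-1})$ of the walks counted by $w_u$ and $w_v$ do not begin with $e$, and these correspond to distinct nodes of $T_e$. By Lemma~\ref{lem:overlap}, $|S_u\cup S_v|\ge w_u+w_v-O(q^{\ell-1})$. Since $|S_u|\le w_u$ and $|S_v|\le w_v$, it follows that
\begin{equation}\label{eq:spheres}
w_v-|S_v|=O(q^{\ell-1})\quad\text{and}\quad|S_u\cap S_v|=O(q^{\ell-1})
\end{equation}
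for every vertex $v$ and every edge $uv$, respectively.

Define an increasing sequence of sets by
\[
Z_0:=\{v:d(v)<(1-\eps)q\},\qquad Z_{i+1}:=Z_0\cup\{v:v\text{ has at least }\eps q\text{ neighbors in }Z_i\}.
\]
Then $|Z_0|\le4\sigma/(\eps q)^2$ and $|Z_{i+1}|\le|Z_0|+\Delta|Z_i|/(\eps q)$, so
\begin{equation}\label{eq:Z}
|Z_\ell|\le|Z_{2\ell}|=O(\sigma/q^2).
\end{equation}
A vertex outside $Z_{i+1}$ has at least $(1-2\eps)q$ neighbors outside $Z_i$. Hence, if $v\notin Z_{i+\ell}$, at least $((1-2\eps)q-1)^\ell$ non-backtracking walks of length $\ell$ from $v$ avoid $Z_i$. By the first part of \eqref{eq:spheres}, the number of distinct last vertices of these walks is at least
\begin{equation}\label{eq:half}
(1-2\ell\eps)q^\ell-O(q^{\ell-1})\ge\Bigl(\frac12-\frac1{50\ell}\Bigr)n.
\end{equation}

We claim that $G-Z_\ell$ has no odd cycle of length $g\le18\ell$. Suppose that $v_1\dots v_g$ is one. By the second part of \eqref{eq:spheres}, all but $o(n)$ vertices lie in no two cyclically consecutive sets $S_{v_i}$, and so in at most $(g-1)/2$ of these sets. Thus \eqref{eq:half} gives
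\[
g\Bigl(\frac12-\frac1{50\ell}\Bigr)n\le\sum_{i=1}^g|S_{v_i}|\le\frac{g-1}2n+o(n).
\]
This forces $g\ge(25-o(1))\ell$, a contradiction.

We may therefore take $W=Z_\ell$ in Lemma~\ref{lem:moore}. With \eqref{eq:Z} this gives $\sigma/(8\Delta)\le2\tau+O(\sigma/q^2)$. Since $\Delta=O(q)$ and $q$ is large, we conclude that
\begin{equation}\label{eq:main}
\tau\ge\frac{\sigma}{32\Delta}\ge0.
\end{equation}
In particular $|Z_{2\ell}|=O(\tau/q)$.

Next we show that $G-Z_{2\ell}$ is bipartite. Measure distances in $G-Z_\ell$. By \eqref{eq:half}, the ball of radius $\ell$ about any vertex outside $Z_{2\ell}$ has more than $n/3$ vertices. So a maximal set of vertices outside $Z_{2\ell}$ at pairwise distance greater than $2\ell$ has at most two members, and the balls of radius $2\ell$ about these cover $G-Z_{2\ell}$. In the graph induced by the union of these balls, each component has diameter at most $8\ell+1$. A nonbipartite component would contain an odd cycle of length at most $16\ell+3\le18\ell$, contrary to the claim.

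Finally, suppose $\tau=0$. Then \eqref{eq:main} gives $\sigma=0$, so $G$ is $(q+1)$-regular and bipartite. Its girth is at least $2\ell+2$ and it has $\psi(q)$ vertices, so $\pi$ maps every $T_e$ bijectively onto $V(G)$. Hence $G$ has diameter $\ell+1$ and girth $2\ell+2$, and is a generalized $(\ell+1)$-gon of order $q$. Conversely, such a graph has deficiency zero.
\end{proof}

The minimum degree assumption is removed by vertex deletion, as in \cite{ksv}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose Proposition~\ref{prop:mindeg} holds for graphs with at least $n_1$ vertices, and let $n$ be large in terms of $n_1$. Starting from $G$, repeat the following step for as long as possible: if the current graph has $m>n_1$ vertices and a vertex of degree less than $q(m)/4$, delete that vertex. As $q(\cdot)$ is increasing,
\[
\frac{(q(m)+1)m}2-\frac{(q(m-1)+1)(m-1)}2\ge\frac{q(m)+1}2,
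\]
so the step decreases the deficiency by at least $q(m)/4$. For $m\ge n/2$ we have $q(m)\ge q/2$.

Let the final graph $G'$ have $m$ vertices. Either $m=n_1$ or Proposition~\ref{prop:mindeg} applies to $G'$, so $\tau(G')\ge-n_1^2$. If $m<n/2$, then $\tau(G)\ge qn/16-n_1^2\ge qn/20$, and we can delete every vertex. Otherwise the proposition applies, and
\[
\tau(G)\ge\tau(G')+(n-m)q/8,\qquad\tau(G')\ge0.
\]
Thus $\tau(G)\ge0$, and $G$ becomes bipartite after deleting $n-m+O(\tau(G')/q)=O(\tau(G)/q)$ vertices. If $\tau(G)=0$, then $G=G'$ and the proposition identifies $G$.
\end{proof}

\section{Coloring spreading graphs}\label{sec:coloring}

We deduce Theorem~\ref{thm:upper} from the following statement, in which no bipartite graph is forbidden.

\begin{theorem}\label{thm:spread}
Let $k\ge2r+1$ be odd, and let $G$ be a $C_k$-free graph on $n$ vertices with an $(r,K)$-spreading spanning subgraph. Then $\chi(G)=O_k(K\log n)$. If $k\ge2r+3$, then
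\[
\chi(G)\le\max\Bigl\{K(2kK)^{2r},\ k\bigl(13K^{3/2}\bigr)^{9^rK^{r+1}}\Bigr\}.
\]
\end{theorem}

For the logarithmic bound we use an argument of Erd\H{o}s, Faudree, Rousseau, and Schelp \cite{efrs}, which we include for completeness.

\begin{lemma}\label{lem:level}
Let $G$ be $C_k$-free and let $1\le i\le(k-1)/2$. The vertices at distance exactly $i$ from a given vertex induce a graph of chromatic number at most $k-2$.
\end{lemma}

\begin{proof}
Take a breadth-first search tree, and order its $i$th level so that the descendants of every vertex form an interval. For distinct $x,y$ in this level, let $a(x,y)\in\{1,\dots,i\}$ be their distance to their nearest common ancestor. If $x<y<z$, then $a(x,z)=\max\{a(x,y),a(y,z)\}$.

Suppose the level contains an increasing path of length $k-2$, and let $a$ be the largest value of $a(x,y)$ on one of its edges. Since $1\le k-2a\le k-2$, some subpath of length $k-2a$ contains that edge. Its ends are joined by a path of length $2a$ in the tree, which completes a copy of $C_k$. So no such path exists, and we may color each vertex by the length of the longest increasing path ending there.
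\end{proof}

For the constant bound, an even moment limits the number of large eigenvalues, and the vertices are colored according to the corresponding eigenvectors. Tung \cite[Sec.~4]{tung} uses this technique for Cayley graphs of Sidon sets, with the fourth moment and a Bohr set coloring due to Liu, Wu, Yang, and Zhang. In a general graph an eigenvector may behave badly at individual vertices, so we apply it to the walks of length $r+1$ from each vertex. Two vertices of the same color are then joined by many walks of length $2r+2$, and Lemma~\ref{lem:convex} shows that most of these are paths.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $B$ be the spreading subgraph, with parameter $d$, and let $N$ be its adjacency matrix divided by $d$. The row sums of $N$ lie in $[1,K]$, so its operator norm is at most $K$. In the notation of Lemma~\ref{lem:convex},
\[
M_1\le K/d\quad\text{and}\quad M_r\le K/n.
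\]
Set $f_v:=N^r\mathbf 1_v$ and $g_v:=Nf_v$. These vectors are nonnegative, and each has coordinate sum at least one. Hence
\begin{equation}\label{eq:norms}
\|f_v\|^2\le K/n\quad\text{and}\quad1/n\le\|g_v\|^2\le K^3/n.
\end{equation}

By Cauchy--Schwarz, the support of $f_v$ has at least $n/K$ vertices. A sample of $\lfloor K\log n\rfloor+1$ independent uniform vertices misses a given support with probability less than $1/n$. So $G$ is covered by this many balls of radius $r$, and Lemma~\ref{lem:level} gives $\chi(G)=O_k(K\log n)$.

Now let $k\ge2r+3$. At least $d^r$ closed walks of length $2r$ start at each vertex of $B$, so $n\le Kd^r$. If $d\le(2kK)^2$, the result follows from $\chi(G)\le n$. Assume therefore that $d>(2kK)^2$.

Put $\rho:=1/(3\sqrt K)$, and let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $N$ whose eigenvalues exceed $\rho$ in absolute value. The trace of $N^{2r}$ is at most $K$, so
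\[
\operatorname{rank}\Pi\le K\rho^{-2r}=9^rK^{r+1}.
\]
By \eqref{eq:norms},
\[
\|g_v-\Pi g_v\|\le\rho\|f_v\|\le\frac1{3\sqrt n}\quad\text{and}\quad\|\Pi g_v\|\le\frac{K^{3/2}}{\sqrt n}.
\]
The usual volume argument partitions the ball of radius $K^{3/2}/\sqrt n$ in the range of $\Pi$ into at most $(13K^{3/2})^{\operatorname{rank}\Pi}$ cells of diameter at most $1/(3\sqrt n)$. Partition $V(G)$ into classes according to the cell containing $\Pi g_v$. If $u$ and $v$ lie in the same class, then $\|g_u-g_v\|\le1/\sqrt n$, and so
\begin{equation}\label{eq:many}
N^{2r+2}(u,v)=\langle g_u,g_v\rangle=\frac{\|g_u\|^2+\|g_v\|^2-\|g_u-g_v\|^2}2\ge\frac1{2n}.
\end{equation}

Let $m_a$ be the largest entry of $N^a$. We claim that
\begin{equation}\label{eq:few}
m_am_b\le\frac{K^2}{dn}\quad\text{whenever }a,b\ge1\text{ and }a+b=2r+2.
\end{equation}
If $a=1$ or $b=1$, this follows from $m_1\le1/d$ and $m_{2r+1}\le Km_{2r}\le K^2/n$. If $a=2i$, Lemma~\ref{lem:convex} gives $m_am_b\le M_iM_{r+1-i}\le M_1M_r$. If $a=2i+1$ with $1\le i\le r-1$, it gives
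\[
m_am_b\le\sqrt{(M_iM_{r+1-i})(M_{i+1}M_{r-i})}\le M_1M_r.
\]
Since $M_1M_r\le K^2/(dn)$, this proves \eqref{eq:few}.

Suppose some class contains a path $Q$ of $G$ of length $k-2r-2\ge1$, with ends $u$ and $v$. Give each walk $x_0\dots x_{2r+2}$ from $u$ to $v$ in $B$ the weight $d^{-2r-2}$. By \eqref{eq:many}, the total weight is at least $1/(2n)$. Call such a walk \textit{bad} if it repeats a vertex or visits an internal vertex of $Q$. If $x_i=x_j$ with $i<j$, then $a=j-i\le2r+1$ because $u\ne v$. Removing the closed subwalk shows that, for fixed $i,j$, these walks have weight at most $m_am_{2r+2-a}$. The same bound holds for the walks in which $x_a$ is a specified internal vertex of $Q$. There are at most $2k^2$ conditions in all, so the bad walks have weight at most
\[
\frac{2k^2K^2}{dn}<\frac1{2n}.
\]
Some walk is therefore not bad, and together with $Q$ it forms a copy of $C_k$, a contradiction.

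Thus no class contains a path of length $k-2r-2$. Every nonempty subgraph of a class then has a vertex of degree less than $k$, so each class is $k$-colorable. Using separate colors on different classes gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A maximum cut of $G$ is an $\cF$-free spanning bipartite subgraph with minimum degree at least $cn^\alpha/2$. By Proposition~\ref{prop:spread} it is $(r,K)$-spreading for some $K=K(\cF,c)$, and Theorem~\ref{thm:spread} applies.
\end{proof}

\section{Constructions}\label{sec:constructions}

Hajnal's construction \cite{valence} attaches a small Kneser graph to a large bipartite graph so that adjacent vertices receive disjoint neighborhoods. We use the same idea, but separate the neighborhoods at distance $r$. Recall that the vertices of the Kneser graph $\mathrm{KG}(3j,j)$ are the $j$-subsets of $\{1,\dots,3j\}$, two being adjacent when they are disjoint. It has at most $8^j$ vertices, and its chromatic number is $j+2$ by Lov\'asz's theorem \cite{lovasz}.

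\subsection{Large girth}

We first remove the short cycles from the graph to be attached. The next lemma is a standard form of the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl \cite{nr}. We give the proof because we need the polynomial bound on the order.

\begin{lemma}\label{lem:girth}
For every $g\ge3$ there is $C=C(g)$ with the following property. If $J$ is a graph on $s\ge2$ vertices, then there is a graph $H$ on at most $s^C$ vertices with girth greater than $g$, a homomorphism to $J$, and $\chi(H)=\chi(J)$.
\end{lemma}

\begin{proof}
Let $L:=s^{C-1}$, where $C$ is a large integer, and let $p:=L^{-1+1/(2g)}$. Replace each vertex of $J$ by a class of $L$ vertices. Between the classes of adjacent vertices, include each edge independently with probability $p$.

The expected number of cycles of length at most $g$ is at most $g(sLp)^g=gs^gL^{1/2}\le L/8$. The probability that two sets of size at least $L/(2s)$ in adjacent classes have no edge between them is at most
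\[
s^24^L\exp\bigl(-pL^2/(4s^2)\bigr)\le1/4.
\]
So some outcome has no such pair of sets and at most $L/2$ short cycles. Delete a vertex from each short cycle to obtain $H$. The projection to $J$ gives $\chi(H)\le\chi(J)\le s$. In an optimal coloring of $H$, each class has a color appearing at least $L/(2s)$ times. These colors form a proper coloring of $J$, so $\chi(J)\le\chi(H)$.
\end{proof}

\subsection{Attaching to a bipartite graph}

Each vertex of the small graph will receive a private part of a dense $\cF$-free graph, consisting of $r$ layers. These parts supply its degree while keeping it far from the other vertices of the small graph.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a maximum cut of an extremal $\cF$-free graph, and pass to a subgraph whose minimum degree is at least half the average degree of the cut. For arbitrarily large $m$, this gives an $\cF$-free bipartite graph $B$ on $m$ vertices with minimum degree $\Omega(m^\alpha)$. By Proposition~\ref{prop:spread}, its maximum degree is $\Delta=O(m^\alpha)$. Set
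\[
\gamma:=1-(r-1)\alpha,
\]
which is positive for every family in Definition~\ref{def:type}.

We choose a graph $H$ on at most $m^{\gamma/2}$ vertices with girth greater than $2r+1$, a nonempty finite set $X$, and sets $U_x\subseteq X$ with $|U_x|\ge|X|/3$ for $x\in V(H)$.
\begin{itemize}
\item For (i), apply Lemma~\ref{lem:girth} to $\mathrm{KG}(3j,j)$, with $j$ a small constant multiple of $\log m$. Let $X=\{1,\dots,3j\}$ and let $U_x$ be the image of $x$. Then $\chi(H)=\Omega(\log m)$, and $U_x\cap U_y=\emptyset$ for every edge $xy$ of $H$.
\item For (ii), apply Lemma~\ref{lem:girth} to a complete graph whose order is a small power of $m$, and let $U_x=X=\{1\}$ for all $x$. Then $\chi(H)=m^{\Omega(1)}$.
\end{itemize}

Partition $V(B)$ uniformly at random into $V_0,\dots,V_r$, and give each vertex of $V_r$ an independent uniform label in $X$. By Chernoff's inequality and a union bound, there are a constant $\eta>0$ and an outcome in which $|V_0|\ge\eta m$, every vertex has at least $2\eta m^\alpha$ neighbors in each $V_i$, and for every $x\in V(H)$ every vertex has at least $\eta m^\alpha$ neighbors in $V_r$ with label in $U_x$.

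We next find pairwise disjoint sets $L_{x,i}\subseteq V_i$, for $x\in V(H)$ and $0\le i\le r-1$, with the following properties. The set $L_{x,0}$ is a single vertex, called the \textit{root} of $x$. We have $|L_{x,i}|\le\Delta^i$. For $i\le r-2$, every vertex of $L_{x,i}$ has at least $\eta m^\alpha$ neighbors in $L_{x,i+1}$.

Treat the vertices $x$ one at a time. The set $R$ of vertices already used has size $O(m^{\gamma/2}\Delta^{r-1})=O(m^{1-\gamma/2})$. Put $R_{r-1}:=R\cap V_{r-1}$. For $i=r-2,\dots,0$, let $R_i$ consist of $R\cap V_i$ and all vertices of $V_i$ with at least $\eta m^\alpha$ neighbors in $R_{i+1}$. Then
\[
|R_i|\le|R|+\frac{\Delta|R_{i+1}|}{\eta m^\alpha},
\]
so $|R_0|=o(m)$. Choose the root in $V_0\setminus R_0$, and let $L_{x,i+1}$ be the set of neighbors of $L_{x,i}$ in $V_{i+1}\setminus R_{i+1}$. These sets avoid $R$ and have the required properties.

Let $G_0$ be the subgraph of $B$ on $V_r\cup\bigcup_{x,i}L_{x,i}$ consisting of
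\begin{itemize}
\item the edges inside $V_r$,
\item the edges between $L_{x,i}$ and $L_{x,i+1}$, for every $x$ and $0\le i\le r-2$,
\item the edges between $L_{x,r-1}$ and the vertices of $V_r$ with label in $U_x$, for every $x$.
\end{itemize}
Obtain $G$ from $G_0$ by placing a copy of $H$ on the roots. Then $G$ has $n\le m$ vertices and minimum degree at least $\eta m^\alpha\ge\eta n^\alpha$. In particular $n\to\infty$ as $m\to\infty$. Since $\chi(G)\ge\chi(H)$, it remains to check the forbidden subgraphs.

A path in $G_0$ between the roots of distinct $x$ and $y$ must visit $V_r$, so it has length at least $2r$. If its length is exactly $2r$, its midpoint has a label in $U_x\cap U_y$. Now consider a cycle of $G$ that uses an edge of $H$. If it lies in $H$, its length exceeds $2r+1$. Otherwise it contains a path in $G_0$ between distinct roots, so its length is at least $2r+1$. Equality requires the cycle to consist of one edge $xy$ of $H$ and a path of length $2r$ in $G_0$. In case (i) this is impossible, since $U_x\cap U_y=\emptyset$.

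Because $G_0$ is bipartite, every odd cycle uses an edge of $H$. This proves the assertions about odd cycles in both cases. Finally, every edge of a member of $\cF$ lies on a cycle of length at most $2r$ within that member. A copy of it in $G$ could therefore use no edge of $H$, and would lie in $B$. Hence $G$ is $\cF$-free.
\end{proof}

\end{document}
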